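\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\even}{even}
\newcommand{\OEns}{\mathrm{OE}}
\newcommand{\chUE}{\mathrm{chUE}}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\Skew}{\mathrm{Skew}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eqd}{\overset{\rm d}{=}}

\title[Singular Values of Orthogonal Ensembles]{Singular Values of Orthogonal Ensembles\\ and the Square of a Symmetric Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random matrices, singular values, decimation, skew-symmetric matrices}

\begin{document}

\begin{abstract}
In an orthogonal ensemble with Gauss, symmetric Jacobi or Cauchy weight, the singular values at the even locations form an ensemble with chiral unitary symmetry. Bornemann and Forrester proved this by factorizing the joint density of all singular values and integrating over the odd locations. We give a short proof that needs neither step. Under Lebesgue measure, the square of a real symmetric matrix is distributed as $AA\T+bb\T$, with $A$ skew-symmetric and $b$ a vector, because the two are orthogonally invariant and have the same diagonal. The even singular values are then those of $A$, and a linear substitution integrates out $b$. The argument covers all three weights and both parities of the order.
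\end{abstract}

\maketitle

\section{Introduction}

The orthogonal ensemble $\OEns_n(w_1)$ with weight $w_1$ consists of $n$ real eigenvalues with joint density proportional to
\begin{equation}\label{eq:OE}
\prod_{k=1}^n w_1(x_k)\cdot|\Delta(x_1,\dots,x_n)|,\qquad \Delta(x_1,\dots,x_n)=\prod_{j<k}(x_k-x_j).
\end{equation}
The chiral unitary ensemble $\chUE_m(w_2)$ consists of $m$ \emph{positive} eigenvalues with joint density proportional to
\begin{equation}\label{eq:ch}
\prod_{j=1}^m w_2(s_j)\cdot\Delta(s_1^2,\dots,s_m^2)^2 .
\end{equation}
We are concerned with the pairs of even weights in Table~\ref{tab:weights}, which are taken to be zero outside $(-\varpi,\varpi)$. With the constant $\tau$ from the last column, each pair satisfies
\begin{equation}\label{eq:pair}
w_1(0)=1,\qquad w_2(x)=(1+\tau x^2)\,w_1(x)^2 .
\end{equation}

\begin{table}[htbp]
\caption{the three pairs of weights; $a>-1$}\label{tab:weights}
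\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
case & $w_1(x)$ & $w_2(x)$ & $\varpi$ & $\tau$\\ \hline
Gauss & $e^{-x^2/2}$ & $e^{-x^2}$ & $\infty$ & $0$\\
Jacobi & $(1-x^2)^a$ & $(1-x^2)^{2a+1}$ & $1$ & $-1$\\
Cauchy & $(1+x^2)^{-(n+a+1)/2}$ & $(1+x^2)^{-(n+a)}$ & $\infty$ & $1$\\ \hline
\end{tabular}
\end{table}

Throughout, the order $n\geq2$ is written as
\[
n=2m+\mu,\qquad \mu\in\{0,1\}.
\]
The singular values $|\OEns_n(w_1)|$ are the numbers $|x_k|$, arranged as $\sigma_1\geq\dots\geq\sigma_n$. Decimation keeps every second one:
\[
\even|\OEns_n(w_1)|=(\sigma_2,\sigma_4,\dots,\sigma_{2m}).
\]
The following is the main theorem of Bornemann and Forrester \cite[Thm.~1]{BF}. Its Gauss case is due to Bornemann and La~Croix \cite{BLC}.

\begin{thm}\label{thm:main}
For each pair of weights in Table~\ref{tab:weights}, with $\eqd$ standing for equality in distribution,
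\[
\even|\OEns_n(w_1)|\;\eqd\;\chUE_m(x^{2\mu}w_2).
\]
\end{thm}

The purpose of this note is to prove Theorem~\ref{thm:main} by working with matrices instead of eigenvalue densities. Cut a real symmetric matrix $G$ into its diagonal $b$ and its upper triangle, and complete the triangle to a skew-symmetric matrix $A$. The matrices
\[
G^2\qquad\text{and}\qquad AA\T+bb\T
\]
then have the same diagonal. Together with orthogonal invariance, this forces them to have the same distribution. The eigenvalues of $AA\T$ come in equal pairs, and the rank-one term $bb\T$ can move only one member of each pair. So the even singular values of $G$ are distributed as the singular values of $A$, each pair counted once, and skew-symmetric matrices are a standard source of chiral unitary ensembles.

Section~\ref{sec:known} describes the earlier proofs and states the textbook facts that we use. Section~\ref{sec:square} compares $G^2$ with $AA\T+bb\T$; no property of the weights enters there. Section~\ref{sec:border} integrates out $b$, which completes the proof and also yields a matrix model for $|\OEns_n(w_1)|$.

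\section{Background from Earlier Studies}\label{sec:known}

\subsection{Proofs through the joint density}
The proof in \cite{BF} starts from an identity of \cite{BLC} that evaluates the sum of $|\Delta(\pm\sigma_1,\dots,\pm\sigma_n)|$ over all $2^n$ choices of sign. This factorizes the joint density of the singular values. A three-term recurrence for the antiderivatives of $x^kw_1(x)$ then turns the integral over the interlacing odd singular values into a bordered determinant, which is evaluated separately for $\mu=0$ and $\mu=1$. In the Jacobi case that integral is also an instance of the Dixon--Anderson integral. Forrester's survey \cite[\S2.2]{Fo24} follows the same route. The proof below uses no sum over signs, no recurrence and no integral over an interlacing region, and it never manipulates a Vandermonde determinant.

\subsection{Bordered matrices}
The closest earlier work is \cite{BLC}. It shows that a GOE matrix and a bordered skew-symmetric Gaussian matrix $(b\;\,A)$ have equally distributed singular values, and that the even ones are those of $A$. There the model is a \emph{consequence} of the factorized joint density, reached through a secular equation and a Cauchy determinant. We borrow the model, prove it directly, and derive the theorem from it. Before that, Forrester and Rains \cite{FR} had explained other decimation identities by rank-one perturbations of doubly degenerate spectra, again identifying the ensembles by computing eigenvalue densities.

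Two further ideas used below are not new. That an invariant random matrix is determined in law by its diagonal is the fact behind the derivative principles, see \cite{KZ}. Removing a border by a linear substitution is the technique of Hua's matrix integrals \cite[Ch.~II]{Hua}. What this note adds is the comparison of diagonals in Section~\ref{sec:square} and the resulting proof of Theorem~\ref{thm:main}, which we have not found in the literature.

\subsection{Standard facts}
Let $\Sym$ and $\Skew$ be the spaces of real symmetric and real skew-symmetric $n\times n$ matrices. Their Lebesgue measures
\[
dG=\prod_{j\leq k}dG_{jk},\qquad dA=\prod_{j<k}dA_{jk}
\]
are invariant under orthogonal conjugation. For $A\in\Skew$, the eigenvalues of $AA\T$ are
\begin{equation}\label{eq:double}
s_1^2,\,s_1^2,\,\dots,\,s_m^2,\,s_m^2\quad\text{and, if $\mu=1$, a further $0$},
\end{equation}
where $s_1\geq\dots\geq s_m\geq0$. We write $s(A)=(s_1,\dots,s_m)$. Three classical results will be used.

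\begin{itemize}
\item[(a)] The ordered eigenvalues of $G\in\Sym$ carry $dG$ to a constant multiple of $|\Delta(x_1,\dots,x_n)|\,dx$ on $x_1>\dots>x_n$; see \cite[Prop.~1.3.4]{Fo10}.
\item[(b)] The map $A\mapsto s(A)$ carries $dA$ to a constant multiple of $\prod_j s_j^{2\mu}\cdot\Delta(s_1^2,\dots,s_m^2)^2\,ds$ on $s_1>\dots>s_m>0$; see \cite[\S13.1]{Me} or \cite[Ex.~1.3.5]{Fo10}.
\item[(c)] For $M\in\Sym$ and $b\in\R^n$, the decreasingly ordered eigenvalues interlace:
\[
\lambda_1(M+bb\T)\geq\lambda_1(M)\geq\lambda_2(M+bb\T)\geq\lambda_2(M)\geq\dots\geq\lambda_n(M);
\]
see \cite[\S4.3]{HJ}.
\end{itemize}

\begin{rem}
Facts (a) and (b) are the usual Jacobians of the two spectral decompositions. They are often stated with a Gaussian factor, which depends only on the spectrum and can be divided out. Each Jacobian is the modulus of the determinant of $K\mapsto K\Lambda-\Lambda K$, where $\Lambda$ is the normal form and $K$ is skew-symmetric with zero diagonal blocks. In (a) this map multiplies $K_{jk}$ by $x_k-x_j$. In (b) it acts on the $2\times2$ block $(j,k)$ with singular values $|s_j\pm s_k|$, each twice, and for $\mu=1$ on the $j$th pair of entries in the last column with singular value $s_j$, twice.
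\end{rem}

\section{The Square of a Real Symmetric Matrix}\label{sec:square}

\begin{thm}\label{thm:square}
For every Borel function $f\geq0$ on $\Sym$,
\begin{equation}\label{eq:square}
\int_{\Sym}f(G^2)\,dG=\int_{\Skew}\int_{\R^n}f(AA\T+bb\T)\,db\,dA .
\end{equation}
\end{thm}

\begin{proof}
Identify $G$ with the pair $(A,b)$ given by $b_j=G_{jj}$ and $A_{jk}=-A_{kj}=G_{jk}$ for $j<k$. This only renames the coordinates, so $dG=db\,dA$. The matrices $X=G^2$ and $Y=AA\T+bb\T$ have the same diagonal:
\begin{equation}\label{eq:diag}
X_{jj}=\sum_k G_{jk}^2=\sum_k A_{jk}^2+b_j^2=Y_{jj}.
\end{equation}
Make them random by means of the Gaussian probability measure
\[
c\,e^{-\tr X/2}\,dG=c\,e^{-\tr Y/2}\,db\,dA .
\]
Let $Q$ be orthogonal. The left side shows that this measure is preserved by $G\mapsto QGQ\T$, and the right side shows that it is preserved by $(A,b)\mapsto(QAQ\T,Qb)$. Hence $QXQ\T\eqd X$ and $QYQ\T\eqd Y$.

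Now write an arbitrary $S\in\Sym$ as $S=Q\T DQ$, with $Q$ orthogonal and $D$ diagonal. The two invariances and \eqref{eq:diag} give
\[
\tr(SX)\eqd\tr(DX)=\tr(DY)\eqd\tr(SY).
\]
Thus $X$ and $Y$ have the same characteristic function, so $X\eqd Y$. In particular $f(X)e^{\tr X/2}$ and $f(Y)e^{\tr Y/2}$ have the same expectation, which is \eqref{eq:square}.
\end{proof}

\begin{rem}
The proof uses two different actions of the orthogonal group on one probability space. For a fixed $G$, the spectra of $X$ and $Y$ generally differ, as a diagonal $G$ shows.
\end{rem}

\section{Integrating Out the Border}\label{sec:border}

\subsection{Proof of Theorem~\ref{thm:main}}
For a positive semidefinite matrix $M$ with eigenvalues $\sigma_1^2,\dots,\sigma_n^2$, where $\sigma_1\geq\dots\geq\sigma_n\geq0$, put
\[
W(M)=\prod_{k=1}^n w_1(\sigma_k),\qquad e(M)=(\sigma_2,\sigma_4,\dots,\sigma_{2m}).
\]
Let $G\in\Sym$ be random with density proportional to $W(G^2)$. Since $w_1$ is even, (a) shows that its eigenvalues form $\OEns_n(w_1)$. Hence $e(G^2)$ is $\even|\OEns_n(w_1)|$.

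By (c), the eigenvalue of $AA\T+bb\T$ at location $2j$ lies between those of $AA\T$ at locations $2j-1$ and $2j$. By \eqref{eq:double}, both of these equal $s_j^2$. Therefore
\begin{equation}\label{eq:pinned}
e(AA\T+bb\T)=s(A)\qquad\text{for all $b$.}
\end{equation}
Let $h\geq0$ be a Borel function on $\R^m$. Applying in turn Theorem~\ref{thm:square} together with \eqref{eq:pinned}, then Lemma~\ref{lem:border} below, and finally (b), we obtain
\begin{align*}
\int_{\Sym}h(e(G^2))\,W(G^2)\,dG
&=\int_{\Skew}h(s(A))\int_{\R^n}W(AA\T+bb\T)\,db\,dA\\
&=C\int_{\Skew}h(s(A))\prod_{j=1}^m w_2(s_j)\,dA\\
&=C'\int_{s_1>\dots>s_m>0}h(s)\prod_{j=1}^m s_j^{2\mu}w_2(s_j)\cdot\Delta(s_1^2,\dots,s_m^2)^2\,ds,
\end{align*}
with positive constants $C,C'$ that do not depend on $h$. By \eqref{eq:ch}, this says that $e(G^2)$ is distributed as $\chUE_m(x^{2\mu}w_2)$. \qed

\medskip
It remains to evaluate the integral over $b$. This is the only step that depends on the form of the weights.

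\begin{lemma}\label{lem:border}
For $A\in\Skew$ with $s(A)=(s_1,\dots,s_m)$,
\[
\int_{\R^n}W(AA\T+bb\T)\,db=C\prod_{j=1}^m w_2(s_j),\qquad C=\int_{\R^n}w_1(|y|)\,dy .
\]
The constant $C$ is positive and finite in all cases of Table~\ref{tab:weights}.
\end{lemma}

\begin{proof}
In polar coordinates, $C$ is a multiple of $\int_0^\varpi r^{n-1}w_1(r)\,dr$, which converges for the Gauss weight and, since $a>-1$, for the other two. If $s_1\geq\varpi$, then both sides of the formula vanish, the left one by (c).

Otherwise $B=I+\tau AA\T$ is positive definite, and we substitute $b=B^{1/2}y$. We claim that
\begin{equation}\label{eq:split}
W(AA\T+bb\T)=W(AA\T)\,w_1(|y|).
\end{equation}
In the Gauss case this holds because $b=y$ and $W(M)=e^{-\tr M/2}$. In the other two cases $w_1(x)=(1+\tau x^2)^\gamma$ on its support, for some exponent $\gamma$. So $W(M)$ equals $\det(I+\tau M)^\gamma$ if $I+\tau M$ is positive definite, and zero if not. The matrix
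\[
I+\tau(AA\T+bb\T)=B^{1/2}\,(I+\tau yy\T)\,B^{1/2}
\]
is positive definite exactly when $1+\tau|y|^2>0$, and its determinant is $(1+\tau|y|^2)\det B$. This proves \eqref{eq:split}.

The integral therefore equals $C\,W(AA\T)\det B^{1/2}$. By \eqref{eq:double} and \eqref{eq:pair},
\begin{equation}\label{eq:w2}
W(AA\T)\,\det B^{1/2}=\prod_{j=1}^m w_1(s_j)^2\,(1+\tau s_j^2)=\prod_{j=1}^m w_2(s_j),
\end{equation}
as required.
\end{proof}

\begin{rem}
Equation \eqref{eq:w2} accounts for the form of $w_2$ in \eqref{eq:pair}. The weight $w_1$ is squared because the singular values of $A$ are double, and the factor $1+\tau x^2$ is the Jacobian of the substitution.
\end{rem}

\subsection{A matrix model}
The same computation extends the bordered Gaussian model of \cite{BLC} to the Jacobi and Cauchy weights.

\begin{cor}\label{cor:model}
Let $A\in\Skew$ and $y\in\R^n$ be independent, with densities proportional to $\prod_j w_2(s_j)$ and $w_1(|y|)$, and put $b=(I+\tau AA\T)^{1/2}y$. Then the singular values of the $n\times(n+1)$ matrix $(b\;\,A)$ are distributed as $|\OEns_n(w_1)|$, and those at the even locations are $s(A)$.
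\end{cor}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:w2}, the pair $(A,b)$ has density proportional to $W(AA\T+bb\T)$. Theorem~\ref{thm:square}, applied to $fW$, shows that $(b\;\,A)(b\;\,A)\T=AA\T+bb\T$ is distributed as $G^2$, where $G$ has density proportional to $W(G^2)$. The last assertion is \eqref{eq:pinned}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BF} F. Bornemann and P. J. Forrester, \emph{Singular values and evenness symmetry in random matrix theory}, Forum Math. \textbf{28} (2016), 873--891; arXiv:1503.07383.

\bibitem{BLC} F. Bornemann and M. La Croix, \emph{The singular values of the GOE}, Random Matrices Theory Appl. \textbf{4} (2015), 1550009; arXiv:1502.05946.

\bibitem{Fo10} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{Fo24} P. J. Forrester, \emph{Ensemble inter-relations in random matrix theory}, arXiv:2409.00964 (2024).

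\bibitem{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005), 1--61; arXiv:math-ph/0211042.

\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, American Mathematical Society, 1963.

\bibitem{KZ} M. Kieburg and J. Zhang, \emph{Derivative principles for invariant ensembles}, arXiv:2007.15259 (2020).

\bibitem{Me} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\end{thebibliography}

\end{document}
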